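\documentclass[11pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry}
\usepackage{amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\dbar}{\bar{\partial}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The zeroth Landau level in a random magnetic field]{Tunneling, dimensional reduction and the zeroth Landau level in a random magnetic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider the planar Pauli operator in a short-range correlated random magnetic field of mean $b>0$. Its density of states has an atom at zero energy, the zeroth Landau level, and we determine its shape next to this atom. For Gaussian and alloy-type fields the number of states per unit area with energy in $(0,\lambda]$ is $\lambda^{\kappa+o(1)}$, where $\kappa$ solves an explicit equation. In the Gaussian case $\kappa=2\pi b/\sigma^{2}$, where $\sigma^{2}$ is the flux variance per unit area. As $b\to0$ we obtain the whole profile, which is universal and given by Planck's distribution. The proofs combine Berman's variational approach to tunneling for $\dbar$ with the isoperimetric inequality and Parisi--Sourlas dimensional reduction.
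\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Setup}

Let $B=\operatorname{curl}A$ be a magnetic field on $\R^{2}=\C$ and let $H_{\pm}=(-i\nabla-A)^{2}\mp B$ be the two components of the Pauli operator, i.e.\ of the square of the massless Dirac operator. A continuous function $\phi$ with $\Delta\phi=2B$ will be called a \emph{weight} for $B$. Up to complex conjugation, $H_{-}$ is the operator of the quadratic form
\begin{equation}\label{eq:form}
4\int|\dbar u|^{2}e^{\phi}\quad\text{in }L^{2}(e^{\phi}),\qquad\dbar=\partial/\partial\bar{z}.
\end{equation}
We take this as the definition when $B$ is only a distribution (compare \cite{EV}). For a bounded open set $\Omega$, let $\mathcal{N}(\Omega,B,\lambda)$ be the number of eigenvalues $\le\lambda$ of \eqref{eq:form} on $H_{0}^{1}(\Omega)$. On a square or a disc two bounded weights differ by the real part of a holomorphic function $F$, and multiplication by $e^{F/2}$ intertwines the two forms. So there $\mathcal{N}$ depends only on $B|_{\Omega}$.

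We will study $B=b+\xi$, where $b>0$ is a constant and $\xi$ is a centered random field of one of the following two kinds.
\begin{itemize}
\item[(G)] $\xi$ is stationary and Gaussian. Its spectral density (the Fourier transform of the covariance) is bounded, and continuous at the origin with value $\sigma^{2}>0$. This includes $\xi=\sigma W$, where $W$ is white noise. We put $\Lambda_{0}(t)=\sigma^{2}t^{2}/2$.
\item[(A)] $\xi=\sum_{a\in\Z^{2}}\omega_{a}\rho(\cdot-a)$, where $\rho$ is bounded and compactly supported with $\int\rho=1$. The $\omega_{a}$ are i.i.d.\ with variance $\sigma^{2}>0$, and $\Lambda_{0}(t):=\log\E e^{-t\omega_{0}}\le Ct^{2}$ for all real $t$. This includes all bounded centered non-constant $\omega_{0}$.
\end{itemize}
With $Q_{L}=(0,L)^{2}$ and $L$ an integer, the \emph{integrated density of states} of $H_{-}$ is
\begin{equation}\label{eq:ids}
N_{b}(\lambda):=\lim_{L\to\infty}L^{-2}\,\E\,\mathcal{N}(Q_{L},b+\xi,\lambda)=\sup_{L}L^{-2}\,\E\,\mathcal{N}(Q_{L},b+\xi,\lambda),
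\end{equation}
by superadditivity. For sufficiently regular fields, Ueki's random version \cite{U1} of the Aharonov--Casher theorem says that the integrated density of states of $H_{+}$ is $b/2\pi+N_{b}(\lambda)$. Thus the zeroth Landau level survives the disorder as an atom of mass $b/2\pi$, and $N_{b}$ describes the spectrum next to it. In particular $N_{b}(E^{2})$ is the number of states per unit area of the Dirac operator in $(0,E]$.

The problem addressed here is to find the shape of the broadened level, that is, the behaviour of $N_{b}(\lambda)$ at low energy. For random \emph{electric} potentials there are well-known answers. The density of states in the lowest Landau level was computed exactly for white noise by Wegner \cite{We}, and by Br\'ezin--Gross--Itzykson \cite{BGI} through dimensional reduction. The tail for Poisson impurities was found by Erd\H{o}s \cite{Er}. For \emph{magnetic} disorder the question arises in graphene, where related models have been studied numerically \cite{KHA} and by non-rigorous analytic methods \cite{MR}. The closest rigorous results known to us are the index formula above, the lower bounds for fields of mean zero in \cite{U1}, and the Wegner estimates in \cite{U2}. The role of exponentially small eigenvalues is recognized in the physics literature on fields of mean zero \cite{Sm,DHNS,Kh}. For $b>0$ we know of no earlier determination of the low-energy asymptotics, rigorous or heuristic.

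Our starting point is Berman's work \cite{Be} on tunneling for the Dolbeault complex. He differentiates a truncated analytic torsion with respect to the weight. The derivative is a supertrace over the low-energy states, which has local asymptotics. This computes the product of the exponentially small eigenvalues in terms of the subharmonic envelope $P\phi$, with no analysis of individual tunneling paths. We will apply this to a random weight, with $\log(1/\lambda)$ as the semi-classical parameter.

\subsection{Statement of the main results}

Put $\Lambda(t)=\Lambda_{0}(t)-bt$ and
\begin{equation}\label{eq:Psi}
\Psi(\theta):=\int_{0}^{\infty}\Lambda\Bigl(\frac{\theta s}{2\pi}\Bigr)e^{-s}\,ds,\qquad\kappa:=\sup\{\theta>0:\Psi(\theta)<0\}.
\end{equation}
The function $\Psi$ is convex and differentiable, with $\Psi(0)=0$ and $\Psi'(0)<0$. In case (A) with $\omega_{0}\ge-b$ almost surely we have $\kappa=\infty$. In all other cases $\Psi(\theta)\to\infty$ as $\theta\to\infty$, and $\kappa$ is the unique positive zero of $\Psi$.

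\begin{thm}\label{thm:exponent}
Let $\xi$ be of type \textup{(G)} or \textup{(A)} and fix $b>0$. Then
\[
\lim_{\lambda\to0}\frac{\log N_{b}(\lambda)}{\log\lambda}=\kappa .
\]
For fields of type \textup{(G)}, $\kappa=2\pi b/\sigma^{2}$.
\end{thm}

So the usual Lifshitz tail is replaced by a power law with a continuously varying exponent. This produces a transition for the Dirac operator.

\begin{cor}\label{cor:transition}
As $E\to0$, the mean density of states $N_{b}(E^{2})/E$ tends to infinity if $\kappa<1/2$ and to zero if $\kappa>1/2$. For fields of type \textup{(G)} the transition takes place at $b=\sigma^{2}/4\pi$.
\end{cor}

The exponent depends on the whole law of $\omega_{0}$. When the mean field is weak only the variance survives, and the profile can be computed completely.

\begin{thm}\label{thm:planck}
Let $\xi$ be of type \textup{(G)} or \textup{(A)}. Then, locally uniformly in $t>0$,
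\[
\lim_{b\to0}\ \frac{2\pi}{b}\,N_{b}\bigl(e^{-t\sigma^{2}/(2\pi b)}\bigr)=\frac{1}{e^{t}-1}.
\]
\end{thm}

In other words,
\[
N_{b}(\lambda)\sim\frac{b}{2\pi}\cdot\frac{1}{\lambda^{-2\pi b/\sigma^{2}}-1}
\]
when $b\to0$ and $b\log(1/\lambda)$ stays in a compact subset of $(0,\infty)$.

The proof of Theorem \ref{thm:planck} starts from Berman's variational formula on a torus. We show that it forces equality in the holomorphic Morse inequality \cite{De}, once the latter is optimized over all weights within a given distance of $\phi$. The result is a Weyl law for exponentially small eigenvalues, governed by a double obstacle problem. A law of this kind is due to Hitrik--Sj\"ostrand--Vogel \cite{HSV}, who obtained it for smooth weights by a different method. Here it is needed for weights that are merely continuous, and in any degree. The obstacle problem driven by white noise is then a limit of the equations to which the dimensional reduction of Parisi--Sourlas \cite{PS} applies, in the form proved by Albeverio--De Vecchi--Gubinelli \cite{ADG}. Theorem \ref{thm:exponent} uses the envelope directly: the function $\phi-P\phi$ bounds the tunneling rate, and the isoperimetric inequality shows that its large deviations are produced by discs.

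\section{Proofs of the main results}

Constants $c,C$ may change from line to line. Their dependence on the law of $\xi$ is not displayed.

\subsection{Weights and localization}

For $r\ge1$ put $\xi^{r}(z)=r\xi(rz)$. For all real $f\in L^{2}(\C)$ we have
\begin{equation}\label{eq:subg}
\E e^{\langle\xi^{r},f\rangle}\le e^{C\|f\|_{2}^{2}},
\end{equation}
and, as $r\to\infty$,
\begin{equation}\label{eq:limits}
r^{-2}\log\E e^{-r\langle\xi^{r},f\rangle}\to\int\Lambda_{0}(f),\qquad\langle\xi^{r},f\rangle\to\langle\sigma W,f\rangle\ \text{ in law}.
\end{equation}
In case (G) this is Plancherel's formula. In case (A), let $f^{r}$ be the step function equal to $\int\rho(y)f((a+y)/r)\,dy$ on $r^{-1}(a+[0,1)^{2})$. Then $\log\E e^{-t\langle\xi^{r},f\rangle}=r^{2}\int\Lambda_{0}(tf^{r}/r)$. The claims follow since $\|f^{r}\|_{2}\le C\|f\|_{2}$, $f^{r}\to f$ in $L^{2}$, and $|\Lambda_{0}'(t)|\le C|t|$ by convexity.

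\begin{lem}\label{lem:weight}
Put $\ell_{z}(y)=\log|1-z/y|+1_{|y|>1}\operatorname{Re}(z/y)$. The process $g_{r}(z)=\pi^{-1}\langle\xi^{r},\ell_{z}\rangle$ has a version which is a weight for $\xi^{r}$ and satisfies $g_{r}(0)=0$ and
\begin{equation}\label{eq:holder}
|g_{r}(z)-g_{r}(z')|\le M_{r}(1+|z|+|z'|)\,|z-z'|^{1/2},
\end{equation}
where $\E e^{cM_{r}^{2}}\le C$ uniformly in $r$. As $r\to\infty$, $g_{r}$ converges in law in $C(\C)$ to a weight for $\sigma W$.
\end{lem}

\begin{proof}
Let $s\ge1$ and $|z|,|z'|\le1$. Splitting the integral at $|y|=2s$ gives
\[
\|\ell_{sz}-\ell_{sz'}\|_{2}\le Cs\sqrt{\log2s}\;|z-z'|^{3/4}.
\]
By \eqref{eq:subg} and the Garsia--Rodemich--Rumsey inequality, the $C^{1/2}$-norm of $g_{r}(s\,\cdot)/(s\sqrt{\log2s})$ on the unit disc has Gaussian tails, uniformly in $r$ and $s$. A union bound over $s=2^{j}$ gives \eqref{eq:holder}. For a test function $f$ we have $\int\ell_{z}(y)\Delta f(z)\,dz=2\pi f(y)$, so $\Delta g_{r}=2\xi^{r}$. The convergence follows from \eqref{eq:limits} and the tightness given by \eqref{eq:holder}.
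\end{proof}

In what follows $\Omega$ is either a bounded open subset of $\C$, functions being extended by zero, or a torus $X=\C/R\Z^{2}$ with $R\ge4$ an integer. On the torus, \eqref{eq:form} is understood on sections of a Hermitian holomorphic line bundle with the given local weights. For $k\ge1$ put
\[
n_{k}(\Omega,B,\tau):=k^{-1}\mathcal{N}(\Omega,kB,e^{-k\tau}).
\]
If $B$ and $B'$ have weights whose difference has oscillation at most $\delta$ on $\Omega$, the min-max principle gives
\begin{equation}\label{eq:stab}
n_{k}(\Omega,B,\tau)\le n_{k}(\Omega,B',\tau-\delta).
\end{equation}

A \emph{cell} is a closed unit square of the integer lattice. For a cell $S$, let $M_{S}\ge1$ be such that $B$ has a weight with $C^{1/2}$-seminorm at most $M_{S}$ on the $1$-neighbourhood of $S$. For $B=\beta+\xi^{r}$, with $r$ an integer and $\beta$ bounded, Lemma \ref{lem:weight} and stationarity allow us to choose the $M_{S}$ with all moments uniformly bounded.

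The next lemma replaces Neumann bracketing, which is not available for $\dbar$. The device of imposing high order vanishing on a net is similar to that of Bourgain--Klein \cite{BK}.

\begin{lem}\label{lem:cut}
Let $\Gamma$ be a finite union of cells, and let $0<\eta\le1$, $k\ge1$, $\tau\ge0$. There are a smooth function $0\le\chi\le1$ vanishing near $\Gamma$, and at most $C_{\eta}(1+k\tau)\sum_{S\subset\Gamma}M_{S}^{5}$ linear functionals, such that every $u\in H_{0}^{1}(\Omega)$ annihilated by these functionals satisfies
\[
\|(1-\chi)u\|^{2}+\|u\,\dbar\chi\|^{2}\le Ce^{k\eta}\bigl(\|\dbar u\|^{2}+e^{-k\tau}\|u\|^{2}\bigr).
\]
The norms are those of $L^{2}(e^{k\phi})$, and $C$ is an absolute constant.
\end{lem}

\begin{proof}
For each cell $S\subset\Gamma$ put $r=\eta^{2}/(2M_{S}^{2})$, and take the discs of radius $r$ centered at a maximal $r/4$-separated subset of $S$. There are at most $Cr^{-2}$ of them. The resulting family $(D_{i})$, with radii $r_{i}$, has bounded overlap, and the concentric discs $\frac14D_{i}$ cover $\Gamma$.

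Fix $D=D_{i}$. After multiplying $u$ by a holomorphic unit, we may assume that $\phi$ has oscillation at most $\eta$ on $D$. Write $u=v+f$, where $v$ is the Cauchy transform of $1_{D}\dbar u$ and $f$ is holomorphic. In unweighted norms, $\|v\|_{D}\le Cr\|\dbar u\|_{D}$. Require $f$ to vanish to order $m=\lceil k\tau+\log_{2}(1/r)\rceil$ at the center, so that $\|f\|_{\frac12D}^{2}\le4^{-m}\|f\|_{D}^{2}$. Returning to weighted norms, we get
\[
r^{-2}\|u\|_{\frac12D}^{2}\le Ce^{k\eta}\bigl(\|\dbar u\|_{D}^{2}+e^{-k\tau}\|u\|_{D}^{2}\bigr).
\]
Now let $\chi=\prod(1-\chi_{i})$, where $0\le\chi_{i}\le1$ equals $1$ on $\frac14D_{i}$, is supported in $\frac12D_{i}$, and satisfies $|\nabla\chi_{i}|\le C/r_{i}$. Then $(1-\chi)^{2}+|\dbar\chi|^{2}\le C\sum r_{i}^{-2}1_{\frac12D_{i}}$, and it remains to sum over $i$.
\end{proof}

Apply the lemma on the span of the eigenfunctions with eigenvalues at most $e^{-k\tau}$, and use the functions $\chi u$ as test functions. For $\tau\ge2\eta$ and $k\ge k_{0}(\eta)$ this gives
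\begin{equation}\label{eq:cut}
n_{k}(\Omega,B,\tau)\le n_{k}(\Omega\setminus\Gamma,B,\tau-2\eta)+C_{\eta}(1+\tau)\sum_{S\subset\Gamma}M_{S}^{5}.
\end{equation}
When $\Gamma\supset\Omega$ the first term on the right is absent, and \eqref{eq:cut} is an a priori bound.

\subsection{Variational formulae}

Fix the torus $X$, a real number $\beta$, and a sequence $\beta_{k}\to\beta$ with $k\beta_{k}R^{2}\in2\pi\Z$. For $\phi\in C(X)$ write
\[
n_{k}(\phi,\tau)=n_{k}(X,\beta_{k}+\tfrac12\Delta\phi,\tau),\qquad B_{\phi}=\beta+\tfrac12\Delta\phi .
\]
For each $k$ the holomorphic line bundle is fixed, and only its metric varies with $\phi$. Hence $z_{k}:=k^{-1}\dim\ker H_{-}$ is independent of $\phi$. The quantity
\[
T_{k}(\phi):=\int_{0}^{\infty}(n_{k}(\phi,t)-z_{k})\,dt=k^{-2}\sum_{0<\lambda_{i}\le1}\log(1/\lambda_{i})
\]
is, up to sign, the normalized logarithm of the truncated analytic torsion of \cite{Be}. We also put
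\[
\mathcal{E}(\phi):=-\frac{1}{8\pi}\int_{X}|\nabla\phi|^{2}+\frac{\beta}{2\pi}\int_{X}\phi,\qquad\text{so that }\ d\mathcal{E}_{|\phi}=B_{\phi}/2\pi .
\]
Part (ii) of the next lemma is Berman's variational argument. We use a heat kernel cut-off, as in \cite{BGS}, in place of his spectral cut-off.

\begin{lem}\label{lem:var}
Let $\phi$ and $\psi$ be smooth.
\begin{itemize}
\item[(i)] $\limsup_{k}n_{k}(\phi,0)\le\frac{1}{2\pi}\int_{X}\max(-B_{\phi},0)$.
\item[(ii)] If $0\le\phi-\psi\le\tau$, then $T_{k}(\psi)-T_{k}(\phi)\le\tau z_{k}+\mathcal{E}(\phi)-\mathcal{E}(\psi)+o(1)$.
\end{itemize}
\end{lem}

\begin{proof}
Write $H_{-}=D^{*}D$ and $H_{+}=DD^{*}$, where $D=2\dbar$. For fixed $t>0$,
\begin{equation}\label{eq:heat}
k^{-1}e^{-tH_{\pm}/k}(x,x)\to\frac{B_{\phi}(x)\,e^{\pm tB_{\phi}(x)}}{4\pi\sinh(tB_{\phi}(x))},
\end{equation}
and the left side is bounded in terms of $t$ and $\sup|B_{\phi}|$. These are the standard leading heat asymptotics \cite{Bi}. On a flat torus they can be read off from the Feynman--Kac--It\^o formula, after lifting to $\C$ and dilating by $\sqrt{k}$ about $x$. The term of the trivial deck transformation tends to Mehler's value by dominated convergence, and the other terms are exponentially small. Since $n_{k}(\phi,0)\le e^{t/k}k^{-1}\Tr e^{-tH_{-}/k}$, we obtain (i) by letting $k\to\infty$ and then $t\to\infty$.

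For (ii) put $w=\phi-\psi$ and $\phi_{s}=\phi-sw$. In a fixed Hilbert space the operator associated with $\phi_{s}$ is $e^{-ksw/2}De^{ksw/2}$. Hence $\partial_{s}H_{-}=\frac{k}{2}(wH_{-}+H_{-}w)-kD^{*}wD$, and
\[
\partial_{s}\Tr e^{-tH_{-}}=kt\,\partial_{t}\Tr\bigl(w(e^{-tH_{-}}-e^{-tH_{+}})\bigr).
\]
Let $\Pi_{\pm}$ be the projections onto the kernels, and put $F(s)=\int_{1/k}^{\infty}\Tr(e^{-tH_{-}}-\Pi_{-})\,dt/t$. For fixed $k$ the positive eigenvalues stay away from zero, so we may differentiate under the integral:
\[
F'(s)=k\Tr\bigl(w(\Pi_{-}-\Pi_{+})\bigr)+k\Tr\bigl(w(e^{-H_{+}/k}-e^{-H_{-}/k})\bigr).
\]
The first term is at most $k^{2}\tau z_{k}$. By \eqref{eq:heat} the second term, divided by $k^{2}$, converges boundedly to $\frac{1}{2\pi}\int wB_{\phi_{s}}=-\frac{d}{ds}\mathcal{E}(\phi_{s})$. Finally, for all $\lambda>0$,
\[
\Bigl|\int_{1/k}^{\infty}e^{-t\lambda}\frac{dt}{t}-\log^{+}\frac1\lambda\Bigr|\le C(1+\log k)\,e^{-\lambda/k}.
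\]
Thus $F(s)=k^{2}T_{k}(\phi_{s})+O(k\log k)$, and (ii) follows by integrating over $s\in[0,1]$.
\end{proof}

\subsection{Asymptotics}

For $\phi\in C(X)$ and $\tau>0$ consider the double obstacle problem
\begin{equation}\label{eq:J}
J(\phi,\tau):=\max\Bigl\{\mathcal{E}(\psi)-\frac{\beta}{2\pi}\int_{X}\phi\ :\ \psi\in H^{1}(X),\ \ 0\le\phi-\psi\le\tau\Bigr\}.
\end{equation}
The maximum is attained, by weak compactness, and it is concave and non-decreasing in $\tau$. It is also the supremum over smooth $\psi$: take a convex combination with a smooth function lying strictly between the obstacles, and mollify.

\begin{prop}\label{prop:weyl}
For every $\phi\in C(X)$ and $0<\tau_{1}<\tau_{2}$,
\[
\lim_{k\to\infty}\int_{\tau_{1}}^{\tau_{2}}n_{k}(\phi,\tau)\,d\tau=J(\phi,\tau_{2})-J(\phi,\tau_{1}).
\]
\end{prop}

\begin{proof}
Assume first that $\phi$ is smooth and write $J(\tau)=J(\phi,\tau)$. Then $J(0)$ is also defined, with $\psi=\phi$. Let $\psi$ be a maximizer for some $\tau>0$, and let $v$ be smooth with $0\le v\le1$. Since $\psi-sv$ is admissible for $\tau+s$, the right derivative of $J$ satisfies
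\[
-\frac{1}{2\pi}\langle B_{\psi},v\rangle\le J_{+}'(\tau).
\]
Applying this to mollifications of $v$, we see that the mollifications $\psi_{\epsilon}$ of $\psi$ satisfy $\frac{1}{2\pi}\int\max(-B_{\psi_{\epsilon}},0)\le J_{+}'(\tau)$. The oscillation of $\phi-\psi_{\epsilon}$ is at most $\tau+o(1)$. So \eqref{eq:stab} and Lemma \ref{lem:var}(i) give $\limsup n_{k}(\phi,\tau')\le J_{+}'(\tau)$ for all $\tau'>\tau$. Thus $\limsup n_{k}(\phi,\cdot)\le J'$ almost everywhere. As $n_{k}(\phi,\cdot)$ is uniformly bounded on $[0,\infty)$, Fatou's lemma gives
\[
\limsup\int_{0}^{\tau}n_{k}(\phi,t)\,dt\le J(\tau)-J(0).
\]

Conversely, let $\psi$ be smooth with $0\le\phi-\psi\le\tau$. By \eqref{eq:stab} we have $\int_{\tau}^{\infty}(n_{k}(\phi,t)-z_{k})\,dt\le T_{k}(\psi)$. Therefore, by Lemma \ref{lem:var}(ii),
\[
\int_{0}^{\tau}n_{k}(\phi,t)\,dt\ge\tau z_{k}+T_{k}(\phi)-T_{k}(\psi)\ge\mathcal{E}(\psi)-\mathcal{E}(\phi)-o(1).
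\]
Taking the supremum over $\psi$ proves the smooth case.

If $|\phi-\phi'|\le\delta$, then $n_{k}(\phi,\tau)\le n_{k}(\phi',\tau-2\delta)$ and $J(\phi,\tau)\le J(\phi',\tau+2\delta)+C\delta$, and the same holds with $\phi$ and $\phi'$ interchanged. Since $J(\phi,\cdot)$ is continuous on $(0,\infty)$, the general case follows by uniform approximation.
\end{proof}

We now evaluate \eqref{eq:J} for white noise on a large torus. Let $W_{R}$ be the white noise on $X$ which agrees with $W$ on $Q_{R}$, and let $\overline{W}$ be its mean value over $X$. Let $\Phi\in C(X)$ be the solution with mean zero of $\Delta\Phi=2\sigma(W_{R}-\overline{W})$, and take $\beta=1+\sigma\overline{W}$. Then $B_{\Phi}=1+\sigma W_{R}$. Put
\[
j_{R}(\tau):=R^{-2}\,\E J(\Phi,\tau),\qquad j(\tau):=\frac{\sigma^{2}}{4\pi^{2}}\log\int_{0}^{\tau}e^{-2\pi y/\sigma^{2}}dy .
\]

\begin{prop}\label{prop:ps}
As $R\to\infty$, $j_{R}(\tau_{2})-j_{R}(\tau_{1})\to j(\tau_{2})-j(\tau_{1})$ for all $\tau_{1},\tau_{2}>0$.
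\end{prop}

We will use the following case of \cite[Theorem 4]{ADG}. \emph{Let $m>0$, and let $V$ be a positive smooth convex function on $\R$ such that $V,V',V''$ grow at most exponentially. Then the equation $(m^{2}-\Delta)\varphi+V'(\varphi)=W$ on $\R^{2}$ has a continuous strong solution. For each $x$, the law of $\varphi(x)$ has density proportional to $\exp(-4\pi(m^{2}y^{2}/2+V(y)))$.}

Call a smooth function $U$ on $\R$ \emph{soft} if $U''$ lies between two positive constants. After the substitution $w=-2\sigma\varphi$, the theorem says that for soft $U$ the equation
\begin{equation}\label{eq:spde}
-\Delta w+U'(w)=-2\sigma W
\end{equation}
has a solution whose value at any point has the law $\gamma_{U}:=Z_{U}^{-1}e^{-\pi U(y)/\sigma^{2}}dy$, where $Z_{U}$ is the normalizing constant.

\begin{proof}[Proof of Proposition \ref{prop:ps}]
For convex $U:\R\to\R\cup\{\infty\}$ put $f(U)=-(\sigma^{2}/\pi)\log Z_{U}$ and
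\[
G_{R}(U):=R^{-2}\,\E\min_{\psi\in H^{1}}\int_{X}\Bigl(\tfrac12|\nabla\psi|^{2}+U(w)+2\sigma\overline{W}w\Bigr),\qquad w=\Phi-\psi .
\]
For a compact interval $I$, let $U_{I}(y)$ be $2y$ on $I$ and $\infty$ elsewhere. Then $G_{R}(U_{[0,\tau]})=-4\pi j_{R}(\tau)$ and $f(U_{[0,\tau]})=-4\pi j(\tau)$. So it is enough to find constants $c_{R}$ such that
\begin{equation}\label{eq:goal}
G_{R}(U)-c_{R}\to f(U)
\end{equation}
for every $U=U_{[0,\tau]}$.

\emph{Step 1: soft potentials.} Let $U$ be soft, with $U''\ge c>0$. The minimizer $w_{R}$ is stationary and solves \eqref{eq:spde} on $X$, with $W_{R}$ in place of $W$. Put $Y=-2\sigma(1-\Delta)^{-1}W_{R}$. By Fourier series, this stationary Gaussian field satisfies
\begin{equation}\label{eq:Y}
\E Y(x)^{2}\le C,\qquad\E|Y(x)-Y(x')|^{2}\le C|x-x'|^{3/2},
\end{equation}
uniformly in $R$. The function $v=w_{R}-Y$ solves $-\Delta v+U'(Y+v)-U'(Y)=Y-U'(Y)$. Multiplying by $v^{3}$ and integrating gives $c\|v\|_{4}\le\|Y-U'(Y)\|_{4}$. By stationarity, $\E w_{R}(x)^{4}\le C$ uniformly in $R$.

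Let $w$ be the solution of \eqref{eq:spde} on the plane. On $Q_{R}$ we have $\Delta(w_{R}-w)=U'(w_{R})-U'(w)$, so $\Delta|w_{R}-w|\ge c|w_{R}-w|$ by Kato's inequality. The value of $|w_{R}-w|$ at the center of $Q_{R}$ is therefore at most $1/I_{0}(\sqrt{c}R/3)$ times its mean over the concentric circle of radius $R/3$, where $I_{0}$ is the modified Bessel function. Taking expectations, we conclude that
\begin{equation}\label{eq:law}
\E h(w_{R}(x))\to\int h\,d\gamma_{U}
\end{equation}
for every continuous $h$ of at most quadratic growth.

Now let $U_{0},U_{1}$ be soft, let $U_{s}=(1-s)U_{0}+sU_{1}$, and let $w_{R,s}$ be the corresponding minimizer. The function $s\mapsto G_{R}(U_{s})$ is concave, with supergradient $\E(U_{1}-U_{0})(w_{R,s}(x))$. This converges boundedly to $\int(U_{1}-U_{0})\,d\gamma_{U_{s}}=\frac{d}{ds}f(U_{s})$. Hence \eqref{eq:goal} holds for all soft $U$, with $c_{R}=G_{R}(U_{0})-f(U_{0})$ for one fixed $U_{0}$.

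\emph{Step 2: hard walls.} Given $I$, choose a smooth convex $h\ge0$ with $h''$ bounded and with zero set $I$. Put $U^{p}(y)=2y+y^{2}/p+ph(y)$. As $p\to\infty$, dominated convergence gives
\[
f(U^{p})\to f(U_{I}),\qquad\int\dist(y,I)^{2}\,d\gamma_{U^{p}}\to0 .
\]
For $I=[0,\tau]$ we have $U^{p}\le U_{I}+\tau^{2}/p$. Hence $\liminf(G_{R}(U_{[0,\tau]})-c_{R})\ge f(U_{[0,\tau]})$.

For the reverse inequality fix $0<\eta<\tau/4$ and take $I=[2\eta,\tau-2\eta]$. We first construct $\widetilde{\Phi}\in H^{2}(X)$ with
\[
|\widetilde{\Phi}-\Phi|\le\eta,\qquad R^{-2}\,\E\int_{X}|\Delta\widetilde{\Phi}|^{2}\le C_{\eta}.
\]
Near each cell, mollify $Y$ at the scale $c\eta^{2}(1+K)^{-2}$, where $K$ is the $C^{1/2}$-norm of $Y$ on a fixed neighbourhood of that cell. Glue these mollifications by a $\Z^{2}$-periodic partition of unity. The result $\widetilde{Y}$ satisfies $|\widetilde{Y}-Y|\le\eta$, and $|\Delta\widetilde{Y}|$ is bounded by a polynomial in the nearby $K$. These have uniformly bounded moments, by \eqref{eq:Y}. Since $\Delta(\Phi-Y)=-Y-2\sigma\overline{W}$, the function $\widetilde{\Phi}=\Phi-Y+\widetilde{Y}$ will do.

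Let $\psi=\Phi-w_{R}$ be the minimizer for $U^{p}$, and put
\[
\psi'=\min\bigl(\max(\psi,\widetilde{\Phi}-\tau+\eta),\ \widetilde{\Phi}-\eta\bigr).
\]
Then $0\le\Phi-\psi'\le\tau$ and $|\psi'-\psi|\le\dist(w_{R},I)$. Moreover $\nabla\psi'=\nabla\widetilde{\Phi}$ almost everywhere on $\{\psi'\neq\psi\}$. Hence
\[
\frac12\int|\nabla\psi'|^{2}-\frac12\int|\nabla\psi|^{2}\le\int\nabla\psi'\cdot\nabla(\psi'-\psi)=-\int(\psi'-\psi)\,\Delta\widetilde{\Phi}.
\]
As $U^{p}(y)\ge2y$, the Cauchy--Schwarz inequality yields
\[
G_{R}(U_{[0,\tau]})\le G_{R}(U^{p})+C_{\eta}\bigl(\E\dist(w_{R}(x),I)^{2}\bigr)^{1/2}.
\]
In particular $j_{R}(\tau)$ is finite. Let $R\to\infty$, using \eqref{eq:law}, then $p\to\infty$, and finally $\eta\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:planck}}

Let $b\to0$ along a sequence, and put $k=\lfloor1/b\rfloor$ and $B_{k}=kb+\xi^{k}$. Dilation by $k$ turns the field $b+\xi$ into $kB_{k}$ and multiplies the eigenvalues by $k^{2}$. Thus
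\[
\nu_{k}(\tau):=kN_{b}(k^{-2}e^{-k\tau})=\lim_{L\to\infty}L^{-2}\,\E\,n_{k}(Q_{L},B_{k},\tau).
\]
Fix $0<\tau_{1}<\tau_{2}$, a number $0<\eta<\min(1,\tau_{1}/4)$ and an integer $R\ge4$. Divide $Q_{L}$ into squares of side $R$, and apply \eqref{eq:cut} to the union of the cells touching their sides. For $\tau\in[\tau_{1},\tau_{2}]$ and $k$ large we obtain
\begin{equation}\label{eq:box}
R^{-2}\,\E\,n_{k}(Q_{R},B_{k},\tau)\le\nu_{k}(\tau)\le R^{-2}\,\E\,n_{k}(Q_{R},B_{k},\tau-2\eta)+C/R,
\end{equation}
where $C$ is independent of $k$ and $R$.

By Lemma \ref{lem:weight} and Skorokhod's theorem, we may assume that weights for $B_{k}$ converge almost surely, locally uniformly, to a weight for $1+\sigma W$. Define $\Phi$ and $\beta$ from this $W$ as before, and let $\beta_{k}$ be a point of $2\pi(kR^{2})^{-1}\Z$ nearest to $\beta$. On $Q_{R}$ the field $\beta_{k}+\frac12\Delta\Phi$ equals $1+\sigma W+(\beta_{k}-\beta)$. So on $Q_{R}$ this field and $B_{k}$ have weights whose difference tends to zero uniformly.

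Now use \eqref{eq:stab}, together with \eqref{eq:cut} on the torus for the union $\Gamma$ of the cells touching $\partial Q_{R}$. Almost surely, for $k$ large and $\tau\in[\tau_{1}/2,\tau_{2}]$,
\[
n_{k}(\Phi,\tau+3\eta)-C\sum_{S\subset\Gamma}M_{S}^{5}\le n_{k}(Q_{R},B_{k},\tau)\le n_{k}(\Phi,\tau-\eta).
\]
The numbers $M_{S}$ here refer to the torus field. They can be chosen independent of $k$, and the expectation of the sum is $O(R)$. By the a priori bound in \eqref{eq:cut}, the middle term is bounded in $L^{2}(\Prob)$ uniformly in $k$. We may therefore integrate in $\tau$, apply Proposition \ref{prop:weyl}, and take expectations by Fatou's lemma. With \eqref{eq:box} this gives
\begin{align*}
\liminf_{k}\int_{\tau_{1}}^{\tau_{2}}\nu_{k}&\ge j_{R}(\tau_{2}+3\eta)-j_{R}(\tau_{1}+3\eta)-C/R,\\
\limsup_{k}\int_{\tau_{1}}^{\tau_{2}}\nu_{k}&\le j_{R}(\tau_{2}-3\eta)-j_{R}(\tau_{1}-3\eta)+C/R .
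\end{align*}
Let $R\to\infty$, using Proposition \ref{prop:ps}, and then $\eta\to0$. We find that $\int_{\tau_{1}}^{\tau_{2}}\nu_{k}\to j(\tau_{2})-j(\tau_{1})$. Since each $\nu_{k}$ is monotone and $j$ is $C^{1}$, it follows that
\[
\nu_{k}(\tau)\to j'(\tau)=\frac{1}{2\pi}\cdot\frac{1}{e^{2\pi\tau/\sigma^{2}}-1}
\]
locally uniformly. Finally $kb\to1$, and $e^{-t\sigma^{2}/(2\pi b)}=k^{-2}e^{-k\tau}$ with $\tau\to t\sigma^{2}/2\pi$. \qed

\subsection{Proof of Theorem \ref{thm:exponent}}

Let $\phi$ be a weight for $b+\xi$. Consider a pair $\alpha=(x,O)$, where $O$ is a smoothly bounded domain and $x\in O$. Let $\mu$ be the harmonic measure at $x$, and let $V$ be the Green function extended by zero, so that $-\Delta V=\delta_{x}-\mu$. Put
\[
m_{\alpha}:=\int V=\frac14\int|z-x|^{2}\,d\mu,\qquad X_{\alpha}:=\phi(x)-\int\phi\,d\mu .
\]
The dilated pair $r\alpha$ has $m_{r\alpha}=r^{2}m_{\alpha}$. The function $\phi(rz)$ equals $\frac{b}{2}r^{2}|z|^{2}+rg_{r}(z)$ up to a harmonic function, so
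\begin{equation}\label{eq:X}
X_{r\alpha}=-2br^{2}m_{\alpha}+r\Bigl(g_{r}(x)-\int g_{r}\,d\mu\Bigr).
\end{equation}
Since $\ell_{x}-\int\ell_{z}\,d\mu(z)=-2\pi V$, the bracket is almost surely equal to $-2\langle\xi^{r},V\rangle$. By \eqref{eq:limits}, for fixed $\alpha$ and real $\theta$,
\begin{equation}\label{eq:mgf}
r^{-2}\log\E e^{\theta X_{r\alpha}}\to\int\Lambda(2\theta V).
\end{equation}

\begin{lem}\label{lem:iso}
We have $\int\Lambda(2\theta V)\le4\pi m_{\alpha}\Psi(\theta)$, with equality when $O$ is a disc centered at $x$.
\end{lem}

\begin{proof}
We use the classical isoperimetric bound $\int V\le|O|/4\pi$, which is an equality for centered discs \cite{Ta}. Apply it to $\{V>t\}$, whose Green function is $(V-t)^{+}$. The function $h(t)=\int(V-t)^{+}$ then satisfies $h\le-h'/4\pi$ almost everywhere. Hence
\[
\int(V-t)^{+}\le m_{\alpha}e^{-4\pi t}=4\pi m_{\alpha}\int_{0}^{\infty}\Bigl(\frac{s}{4\pi}-t\Bigr)^{+}e^{-s}\,ds ,
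\]
with equality at $t=0$. For $y\ge0$ the convex function $F(y)=\Lambda(2\theta y)$ can be written as $F'(0)y+\int_{0}^{\infty}F''(t)(y-t)^{+}dt$, and the lemma follows.
\end{proof}

\begin{prop}\label{prop:tail}
Let $X^{*}$ be the supremum of $X_{\alpha}$ over all pairs with $|x|\le2$. Then $\E e^{\theta X^{*}}<\infty$ for $0<\theta<\kappa$.
\end{prop}

\begin{proof}
On the pairs with $m_{\alpha}\le1$ we have $X_{\alpha}\le CM_{1}$, by \eqref{eq:X} and \eqref{eq:holder}. Every other pair is of the form $r\alpha$, where $r=2^{j}\ge2$ and $\alpha$ belongs to the class
\[
\mathcal{A}=\{\alpha:\ |x|\le2,\ \tfrac14\le m_{\alpha}\le1\}.
\]
Let $\mathcal{G}$ be the set of functions that vanish at $0$ and satisfy \eqref{eq:holder} with constant $1$. It is compact for the norm $\sup|g|/(1+|z|^{2})$, and the functionals $\delta_{x}-\mu$ with $\alpha\in\mathcal{A}$ are uniformly bounded for this norm. By the Arzel\`a--Ascoli theorem, for each $\delta>0$ there is a finite set $\mathcal{A}_{\delta}\subset\mathcal{A}$ which approximates every pair in $\mathcal{A}$ within $\delta$, both in $m_{\alpha}$ and uniformly on $\mathcal{G}$. Then \eqref{eq:X} gives
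\[
\sup_{\alpha\in\mathcal{A}}X_{r\alpha}\le\max_{\alpha\in\mathcal{A}_{\delta}}X_{r\alpha}+2b\delta r^{2}+\delta rM_{r}.
\]
Choose $p>1$ with $\Psi(p\theta)<0$. By \eqref{eq:mgf} and Lemma \ref{lem:iso}, each $\alpha\in\mathcal{A}_{\delta}$ satisfies $\log\E e^{p\theta X_{r\alpha}}\le r^{2}(\pi\Psi(p\theta)+o(1))$. H\"older's inequality and the Gaussian tail of $M_{r}$ now give
\[
\log\E\exp\Bigl(\theta\sup_{\alpha\in\mathcal{A}}X_{r\alpha}\Bigr)\le r^{2}\Bigl(\frac{\pi}{p}\Psi(p\theta)+C\delta+o(1)\Bigr),
\]
with $C$ independent of $\delta\le1$. For small $\delta$ the bracket is negative when $r$ is large, and we can sum over $r=2^{j}$.
\end{proof}

\emph{The upper bound on $N_{b}$.} Fix $0<\theta<\kappa$. Choose $\epsilon\in(0,b)$ so small that $\theta$ is also smaller than the exponent of the field $b-\epsilon+\xi$. This field has the weight $\phi_{\epsilon}=\phi-\frac{\epsilon}{2}|z|^{2}$. Take a closed disc containing $\overline{Q}_{L}$ in its interior, and let $P\phi_{\epsilon}$ be the largest subharmonic minorant of $\phi_{\epsilon}$ on it. It is classical that $w:=\phi_{\epsilon}-P\phi_{\epsilon}$ is continuous and vanishes on the boundary circle, and that $P\phi_{\epsilon}$ is harmonic where $w>0$.

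Exhausting $\{w>0\}$ by smoothly bounded open sets shows that $\sup_{S}w\le\max(X_{S}^{*},0)$ for each cell $S\subset\overline{Q}_{L}$. Here $X_{S}^{*}$ is the variable $X^{*}$ of the field $b-\epsilon+\xi$, translated to a corner of $S$. Its law does not depend on $S$ or $L$.

The function $\psi=\phi-w$ satisfies $\psi\le\phi$ and $\Delta\psi\ge2\epsilon$. The Bochner--Kodaira inequality, applied to mollifications of $\psi$, gives for $u\in H_{0}^{1}(Q_{L})$
\begin{equation}\label{eq:BK}
4\int|\dbar u|^{2}e^{\phi}\ge4\int|\dbar u|^{2}e^{\psi}\ge2\epsilon\int e^{-w}|u|^{2}e^{\phi}.
\end{equation}
Let $\lambda<\epsilon$ be small, and let $\Gamma$ be the union of the cells $S\subset\overline{Q}_{L}$ with $X_{S}^{*}>\log(\epsilon/\lambda)$. Let $u$ lie in the span of the eigenfunctions with eigenvalues at most $\lambda$. By \eqref{eq:BK}, at most half of the mass $\|u\|^{2}$ lies outside $\Gamma$.

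Now apply Lemma \ref{lem:cut} with $k=\eta=1$ and $\tau=\log(1/\lambda)$. If $u$ is annihilated by the functionals of that lemma, then its mass in $\Gamma$ is at most $C\lambda\|u\|^{2}$, and so $u=0$. Consequently
\[
\mathcal{N}(Q_{L},b+\xi,\lambda)\le C\log(1/\lambda)\sum_{S\subset\overline{Q}_{L}}M_{S}^{5}\,\bigl(\lambda e^{X_{S}^{*}}/\epsilon\bigr)^{\theta}.
\]
By H\"older's inequality and Proposition \ref{prop:tail}, used with a slightly larger $\theta$, we get $N_{b}(\lambda)\le C\lambda^{\theta}\log(1/\lambda)$.

\emph{The lower bound on $N_{b}$.} We may assume that $\kappa<\infty$, so that $a:=\pi\Psi'(\kappa)>0$. Let $\alpha$ be the unit disc with $x=0$, for which $m_{\alpha}=1/4$. By \eqref{eq:mgf} and Lemma \ref{lem:iso}, $r^{-2}\log\E e^{\theta X_{r\alpha}}\to\pi\Psi(\theta)$ for all real $\theta$. The Legendre transform of $\pi\Psi$ at $a$ is $\kappa a$. So the G\"artner--Ellis theorem \cite[Theorem 2.3.6]{DZ} gives, for each $0<\delta<1/2$,
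\[
\Prob\bigl(X_{r\alpha}>(1-\delta)ar^{2},\ M_{r}\le r^{2}\bigr)\ge e^{-(\kappa a+o(1))r^{2}}.
\]
Here we also used that $\Prob(M_{r}>r^{2})\le Ce^{-cr^{4}}$.

On the disc $|z|\le r$ use the weight $\phi_{0}$ which vanishes on the boundary. Then $\phi_{0}(0)=X_{r\alpha}$ and
\[
\phi_{0}(rz)=\tfrac{b}{2}r^{2}(|z|^{2}-1)+r\tilde{g}(z),
\]
where $\tilde{g}$ is $g_{r}$ minus its harmonic extension from the unit circle. The $C^{1/2}$-norm of $\tilde{g}$ is at most $CM_{r}$. On the event above it follows that $\phi_{0}(rz)\le C$ for $|z|\ge1-r^{-6}$, and that $\phi_{0}(rz)\ge X_{r\alpha}-C$ for $|z|\le r^{-6}$.

As in \cite{EKP}, take as test function a cut-off, here one that equals $1$ on the disc of radius $r(1-r^{-6})$. Its Rayleigh quotient is at most $Cr^{C}e^{-X_{r\alpha}}$. Choose $r$ so that $(1-2\delta)ar^{2}=\log(1/\lambda)$. For small $\lambda$, the event above then produces an eigenvalue at most $\lambda$ in a lattice square of side $2\lceil r\rceil$. By \eqref{eq:ids}, $N_{b}(\lambda)\ge\lambda^{\kappa/(1-2\delta)+o(1)}$, and $\delta$ was arbitrary.

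Finally, in case (G) we have $\Psi(\theta)=\sigma^{2}\theta^{2}/4\pi^{2}-b\theta/2\pi$, whose positive zero is $2\pi b/\sigma^{2}$. \qed

\subsection{Proof of Corollary \ref{cor:transition}}

By Theorem \ref{thm:exponent}, $N_{b}(E^{2})/E=E^{2\kappa-1+o(1)}$ when $\kappa$ is finite, and it is $O(E^{s})$ for every $s$ when $\kappa=\infty$. \qed

\section{Further remarks and outlook}

\subsection{Comparison with the one-dimensional case}

On the line the analogue of \eqref{eq:form} is a Witten Laplacian, the generator of a diffusion in a random environment with drift. There, too, one finds a power law, and the exponent is given by a zero of the cumulant generating function itself \cite{KKS,BCGL}. In the plane the cumulant generating function has to be averaged against $e^{-s}ds$. The reason is that the Green function of a disc, evaluated at a uniformly chosen point, is exponentially distributed.

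The value $2\pi b/\sigma^{2}$ arises twice above, by independent routes. In Theorem \ref{thm:exponent} it comes from the isoperimetric inequality, and in Theorem \ref{thm:planck} from the constant $4\pi$ in dimensional reduction. The large $t$ behaviour of Planck's law agrees with the tail exponent. This also agrees with \eqref{eq:Psi} for non-Gaussian fields, since $\kappa\sim2\pi b/\sigma^{2}$ as $b\to0$.

\subsection{Discussion and outlook}

For fixed $b$, Theorem \ref{thm:exponent} identifies the exponent but not the prefactor. Theorem \ref{thm:planck} suggests that $N_{b}(\lambda)\lambda^{-\kappa}$ has a finite positive limit for white noise, which we have not proved. Poisson distributed flux tubes are not covered, because they violate \eqref{eq:subg}. Formula \eqref{eq:Psi} still makes sense for them, and it would be interesting to know whether it gives the right exponent.

\end{document}
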